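# Entropy solutions on the Wasserstein space for mean field games without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graber and Mészáros reduced a class of mean field games to a nonlinear transport equation on the Wasserstein space. They solved it under a monotonicity condition, and also for certain costs that are linear in the state. We remove both restrictions. For every bounded continuous datum and every continuous velocity that is Lipschitz in the state, the equation has a unique normalized entropy solution on any time interval. It restricts to a Kružkov solution of every $N$-particle equation. Outside a meagre set, it is the vanishing-noise limit whatever the relation between $N$ and the noise. We give necessary and sufficient conditions for it to be continuous or classical. For games with strategic complementarities, it selects a Nash equilibrium at every time and every measure.

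## 1. Introduction

Let $\mathcal P=\mathcal P_2(\mathbb R^d)$ with the metric $W_2$, and let $Q=[0,T]\times\mathcal P$. We study

$$\partial_t\sigma(t,m)+\int D_m\sigma(t,m)(x)\cdot b\big(t,x,m,\sigma(t,m)\big)\,m(dx)=0,\qquad \sigma(0,\cdot)=\sigma_0. \tag{TE}$$

Graber and Mészáros [GM] derived (TE) for deterministic games with Hamiltonian $H(x,p)$ and terminal cost $g(x,\sigma_0(m))$, with time running backwards. There

$$b(t,x,a)=D_pH(x,D_xv(t,x,a)),\qquad \partial_tv+H(x,D_xv)=0,\qquad v(0,x,a)=g(x,a),$$

and the master field is $v(t,x,\sigma(t,m))$.

Let $\Phi^a_{s,t}$ transport measures from time $t$ to time $s$ along $b(\cdot,a)$, and put

$$\Sigma(t,m,a)=\sigma_0(\Phi^a_{0,t}m).$$

The Nash equilibria at $(t,m)$ correspond to the solutions of $a=\Sigma(t,m,a)$. We call these numbers *equilibria*.

### Previous results

1. The main theorem of [GM] (Theorem 3.11) assumes regular data and
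$$\partial_a\Sigma(t,m,a)\le c_0<1\quad\text{for all }(t,m,a). \tag{M}$$
It gives a unique classical solution of (TE), equal to the unique equilibrium.

2. Without (M), [GM, §4] defines entropy solutions when $H=H(p)$ and $g=f(a)\cdot x$. Then (TE) is a conservation law in the mean of $m$. The solution selects an equilibrium for a one-directional uniformly convex flux, but need not do so otherwise. The general equation is explicitly left open in [GM, §4.1].

3. Graber [G] treats nonlinear $g$ through the entropy solutions of the $N$-particle versions of (TE). He proves vanishing-noise error estimates in a norm over empirical measures, and asks whether selected equilibria converge in the mean field limit.

4. Other theories with multiple equilibria use additional structure. Cecchin and Delarue [CD] treat potential games. Mou and Zhang [MZ] and Lions and Seeger [LS] use an order structure to obtain minimal and maximal solutions, which need not agree. Daudin, Jackson and Seeger [DJS] prove an $N$-player selection principle for submodular potential games with noise.

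### What is new

- Theorem 1 proves global well-posedness of (TE) on $\mathcal P$ with no monotonicity, linearity, order or potential structure. The velocity may also depend on $m$.
- Theorem 2 identifies the joint large-$N$ and vanishing-noise limit of the equations in [G].
- Theorem 3 replaces (M) by necessary and sufficient conditions.
- Theorem 4 proves selection of equilibria for a class of games that need be neither potential nor reducible to finite dimension.

To my knowledge none of these was known. The main obstacle is that Kružkov's $L^1$ theory [K] needs a Lebesgue measure, and its constants for $N$ particles grow exponentially in $N$. We use a definition by backward curves instead.

Several tools have finite-dimensional ancestors. These are generalized characteristics [Da, Si], Giga's one-sided Rankine–Hugoniot tests [Gi], Perron's method [I], half-relaxed limits [BP], and Brenier's level-set family of data [Br]. The use of order in Theorem 4 is in the spirit of [LS].

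## 2. Definitions and results

We make two assumptions throughout.

**(A1)** The function $\sigma_0:\mathcal P\to\mathbb R$ is bounded and continuous. We set $I=[\inf\sigma_0,\sup\sigma_0]$ and fix a compact interval $J$, of length $|J|$, with $I$ in its interior.

**(A2)** The field $b:[0,T]\times\mathbb R^d\times\mathcal P\times J\to\mathbb R^d$ is continuous, and Lipschitz in $(x,m)$ uniformly in $(t,a)$.

These are weaker than the standing assumptions of [GM, §3], even with (M) omitted. There $b$ is continuous in $a$ because $v$ is continuous in $a$ and uniformly $C^{1,1}$ in $x$.

Let $\mathbb H=L^2((0,1);\mathbb R^d)$ and let $\mathcal LX$ be the law of $X\in\mathbb H$. We identify functions on $\mathcal P$ with their lifts to $\mathbb H$, and $C^1$ refers to the lift. The field $B(t,X,a)=b(t,X,\mathcal LX,a)\in\mathbb H$ is continuous. Fix $L$ such that $b$ is $L$-Lipschitz in $x$, $B$ is $L$-Lipschitz in $X$, and $\|B\|\le L(1+\|X\|)$.

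The Rankine–Hugoniot velocity between two values $k,c$ is

$$\bar B(t,X;k,c)=\int_0^1B\big(t,X,k+\theta(c-k)\big)\,d\theta=\bar B(t,X;c,k).$$

A *control* is a measurable family $(\nu_s)_{s\in[0,T]}$ of probability measures on $J^2$. Its *trajectories* are the solutions of

$$\dot X_s=\int\bar B(s,X_s;k,c)\,\nu_s(dk,dc).$$

We write $X_s=\Phi^\nu_{s,t}X_t$. By Picard iteration, the law of $X_s$ depends on $X_t$ only through its law, so $\Phi^\nu_{s,t}$ also acts on $\mathcal P$. The Dirac mass at $(a,a)$ gives $\Phi^a$.

**Definition.** An upper semicontinuous $u:Q\to J$ is a *subsolution* if, for every $(t,m)\in Q$ and $k\in J$ with $k\le u(t,m)$, there is a control $\nu$ such that $m_s=\Phi^\nu_{s,t}m$ satisfies

$$u(s,m_s)\ge k\ \text{ for all }s\le t,\qquad \nu_s\big(\{k\}\times[k,u(s,m_s)]\big)=1\ \text{ for a.e. }s\le t. \tag{1}$$

A *supersolution* is lower semicontinuous and satisfies the same condition with the inequalities between $u$ and $k$ reversed, and with the interval $[u(s,m_s),k]$.

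A function $\sigma:Q\to J$ is an *entropy solution* if its upper semicontinuous envelope $\sigma^*$ is a subsolution, its lower envelope $\sigma_*$ is a supersolution, and $\sigma^*(0,\cdot)\le\sigma_0\le\sigma_*(0,\cdot)$. It is *normalized* if $\sigma=(\sigma_*)^*$.

Normalization fixes the values at discontinuities. By (1), entropy solutions take values in $I$, and the definition depends only on $b$ for $a\in I$. If $b$ is given only there, any extension satisfying (A2) may be used. The change $a\mapsto-a$ exchanges subsolutions and supersolutions, so we prove one-sided statements for subsolutions only.

An *invariant subspace* is an affine subspace $E\subset\mathbb H$ of finite positive dimension such that $B(t,X,a)$ is parallel to $E$ whenever $X\in E$. The space $E_N\cong(\mathbb R^d)^N$ of step functions on $N$ equal intervals is always invariant. Its laws are the $N$-point empirical measures.

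**Theorem 1 (well-posedness).** *Assume (A1) and (A2).*

*(a) There are entropy solutions $\sigma^-\le\sigma^+$, respectively lower and upper semicontinuous, such that every entropy solution lies between them.*

*(b) Let $S=\{\sigma^-<\sigma^+\}$. For every $t$, the slice $S_t$ is meagre in $\mathcal P$, and its lift is Lebesgue null in every invariant subspace. All entropy solutions agree and are continuous at the points of $Q\setminus S$. There is exactly one normalized entropy solution, denoted $\sigma$.*

*(c) On every invariant subspace $E$ and for every $k\in J$, Kružkov's inequality*

$$\partial_t|\sigma-k|+\operatorname{div}\big(|\sigma-k|\,\bar B(t,x;k,\sigma)\big)\le\operatorname{sgn}(\sigma-k)\int_k^\sigma\operatorname{div}_xB(t,x,a)\,da$$

*holds in the sense of distributions on $(0,T)\times E$.*

*(d) Let $\sigma'$ be an entropy solution for another datum $\sigma_0'$. If $\sigma_0(\mu)<\sigma_0'(\mu')$ whenever $W_2(\mu,\mu')\le r$, then $\sigma^+(t,m)<\sigma'(t,m')$ whenever $W_2(m,m')\le re^{-Lt}$. If a sequence of data converges uniformly to $\sigma_0$, their entropy solutions converge to $\sigma$ on $Q\setminus S$.*

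If $b$ depends only on $a$, every space $X_0+\mathbb R^d$ is invariant. By (c), $\sigma$ is then the entropy solution of [GM, §4]. Taking $E=E_N$ shows that one function on $\mathcal P$ gives Kružkov solutions of all the $N$-particle equations.

The "trembling hand" regularization of [G] is

$$\partial_tu+\sum_{i=1}^Nb(t,x_i,m_{\mathbf x},u)\cdot D_{x_i}u=\varepsilon\sum_{i=1}^N\Delta_{x_i}u,\qquad u(0,\mathbf x)=\sigma_0(m_{\mathbf x}), \tag{2}$$

where $m_{\mathbf x}=\frac1N\sum_i\delta_{x_i}$.

**Theorem 2 (joint limit).** *Suppose that on each $E_N$ the field $B$ has continuous first derivatives in $(X,a)$. Let $\sigma_{N,\varepsilon}$ be $J$-valued solutions of (2), continuous for $t\ge0$ and $C^{1,2}$ for $t>0$. Let $\varepsilon_n\to0$, let $N_n$ be arbitrary, and let $\mathbf x_n\in E_{N_n}$ satisfy $(t_n,m_{\mathbf x_n})\to(t,m)$.*

*Then every limit point of $\sigma_{N_n,\varepsilon_n}(t_n,\mathbf x_n)$ lies in $[\sigma^-(t,m),\sigma^+(t,m)]$. In particular, the sequence converges to $\sigma(t,m)$ if $(t,m)\notin S$.*

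**Theorem 3 (sharp replacement of (M)).**

*(a) The solution $\sigma$ is continuous on $Q$ if and only if the equilibrium is unique at every $(t,m)\in Q$. In that case $\sigma(t,m)$ is the equilibrium.*

*(b) Suppose that $\sigma_0$ is not constant and that $\Sigma$ is $C^1$ on $[0,T]\times\mathbb H\times I$. If*

$$\partial_a\Sigma(t,m,a)\ne1\quad\text{whenever }a=\Sigma(t,m,a), \tag{3}$$

*then $\sigma$ is a classical ($C^1$) solution of (TE).*

*(c) Suppose, in addition to the regularity in (b), that $\|B(t,X,a)-B(t,X,a')\|\le L|a-a'|(1+\|X\|)$. If (TE) has a $J$-valued classical solution, then it equals $\sigma$, condition (3) holds, and $S=\emptyset$.*

Condition (3) is strictly weaker than (M). Take $d=1$, $H=p^2/2$, $g=(a_+)^2x$ and $\sigma_0(m)=h(\int x\,dm)$. Choose a bounded $C^1$ function $h$ that is positive somewhere, has $h'<0$ somewhere, and has $h'\ge0$ wherever $h>0$. Then $\partial_a\Sigma\le0$ at every equilibrium for all times, but (M) fails for large $T$.

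Order $\mathbb R^d$ componentwise, and write $m\preceq m'$ if these are the laws of some $X\le X'$.

**Theorem 4 (selection).** *Suppose that $\sigma_0$ is nonincreasing. Suppose that each component $b^i$ is nondecreasing in $a$, and nonincreasing in $m$ and in $x^j$ for $j\ne i$. Then $\sigma^-(t,m)$, $\sigma(t,m)$ and $\sigma^+(t,m)$ are equilibria at every $(t,m)\in Q$.*

For example, take $d=1$, $H=p^2/2$, $g(x,a)=\sqrt{1+(x+a)^2}$ and $\sigma_0(m)=-2\int\tanh\,dm$. Then $b$ is a nondecreasing 1-Lipschitz function of $x+a$, so Theorem 4 applies. At $(t,\delta_0)$ the equilibrium $a=0$ has $\partial_a\Sigma=2t/(1+t)$, so there are at least three equilibria when $t>1$. For $T>1$ this game is covered by neither existence theorem of [GM].

**Scope.** Some hypothesis is needed in Theorem 4, by the examples in [GM, §4]. Theorem 2 gives no rate, and it concerns (2) rather than the $N$-player Nash system. As for any conservation law, the entropy solution can change under a nonlinear reparametrization of the unknown.

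## 3. Stability

We say that $\nu^n\to\nu$ if $\iint f\,d\nu^n_s\,ds\to\iint f\,d\nu_s\,ds$ for every bounded $f(s,k,c)$ that is measurable in $s$ and continuous in $(k,c)$. With this topology the controls form a compact metrizable space [W, Ch. IV].

**Lemma 5.** *On both $\mathbb H$ and $\mathcal P$, the map $\Phi^\nu_{s,t}$ is $e^{LT}$-Lipschitz, and is jointly continuous in $(\nu,s,t)$ and its argument.*

*Proof.* The Lipschitz bound follows from Gronwall's lemma, using an optimal coupling in the case of $\mathcal P$. Let $X_r$ be a trajectory of $\nu$, and let $\nu^n\to\nu$. By Gronwall's lemma again, it suffices to show that

$$\int_0^s\!\!\int\bar B(r,X_r;k,c)\,(\nu^n_r-\nu_r)(dk,dc)\,dr\to0\quad\text{in }\mathbb H,\text{ uniformly in }s.$$

The integrand is continuous on the compact set $[0,T]\times J^2$, so it is a uniform limit of its finite-dimensional projections. This gives convergence for each $s$. The expressions are uniformly Lipschitz in $s$, so the convergence is uniform. ∎

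**Lemma 6.** *Let $u:Q\to J$ be upper semicontinuous. Let $(t_n,m_n)\to(t,m)$ with $t>0$, let $s_n\to0$ and let $k_n\to k$. Suppose there are controls $\nu^n$, curves $\mu^n:[s_n,t_n]\to\mathcal P$ and measurable functions $l_n:[s_n,t_n]\to J$ such that:*

1. *$\sup_sW_2(\mu^n_s,\Phi^{\nu^n}_{s,t_n}m_n)\to0$;*
2. *$l_n\ge k_n$, and $\nu^n_s$ is concentrated on $\{k_n\}\times[k_n,l_n(s)]$ for a.e. $s\in[s_n,t_n]$;*
3. *if $s\in(0,t)$ and $\mu^n_s\to\mu$ along a subsequence, then $\limsup l_n(s)\le u(s,\mu)$ along it.*

*Then (1) holds for some control.*

*Proof.* Pass to a subsequence with $\nu^n\to\nu$, and put $m_s=\Phi^\nu_{s,t}m$. By Lemma 5, $\mu^n_s\to m_s$ for $0<s<t$. Hence $k\le\limsup l_n(s)\le u(s,m_s)$. Upper semicontinuity extends $u(s,m_s)\ge k$ to the endpoints.

Fix $[s',t']\subset(0,t)$ and a large $j$, and put

$$f_j(s,k',c)=|k'-k|+(k-c)_++\Big(c-\sup_{n\ge j}l_n(s)\Big)_+.$$

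For $n\ge j$ we have $\int f_j\,d\nu^n_s\le2|k_n-k|$ a.e. on $[s',t']$. Thus $\int f_j\,d\nu_s=0$ a.e. there. Letting $j\to\infty$ gives the support condition in (1). ∎

Let $\mathcal S(\sigma_0)$ be the set of subsolutions with $u(0,\cdot)\le\sigma_0$. It contains the constant $\min J$.

**Lemma 7.** *The following functions $u$ belong to $\mathcal S(\sigma_0)$:*

*(i) the upper envelope of the supremum of a nonempty subfamily of $\mathcal S(\sigma_0)$;*

*(ii) $u(z)=\limsup_{n\to\infty,\,z'\to z}u_n(z')$, where $u_n\in\mathcal S(\sigma_0+\lambda_n)$ and $\lambda_n\to0$.*

*Proof.* In both cases $u$ is upper semicontinuous. Given $(t,m)$, choose members $u_n$ of the family, or a subsequence, and points $(t_n,m_n)\to(t,m)$ with $u_n(t_n,m_n)\to u(t,m)$. In case (i) put $\lambda_n=0$.

For $k\le u(t,m)$, apply (1) to $u_n$ at the level $k_n=\min(k,u_n(t_n,m_n))$. This gives controls $\nu^n$ and curves $\mu^n$. If $t>0$, Lemma 6 applies with $l_n(s)=u_n(s,\mu^n_s)$. If $t=0$, then $k_n\le\sigma_0(\mu^n_0)+\lambda_n\to\sigma_0(m)$, so $u(0,m)\le\sigma_0(m)$. ∎

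By (i), $\mathcal S(\sigma_0)$ has a largest element. **We define $\sigma^+$ to be this element, and $\sigma^-$ to be the smallest supersolution with initial value at least $\sigma_0$.** The inequality $\sigma^-\le\sigma^+$ is proved in Section 6.

## 4. Comparison

For $\bar z=(\bar t,\bar X)\in[0,T]\times\mathbb H$ let

$$\mathcal K(\bar z)=\{(s,\Phi^\nu_{s,\bar t}\bar X):0\le s\le\bar t,\ \nu\text{ a control}\}.$$

This set is compact by Lemma 5. By concatenating controls, we see that a trajectory through any of its points stays in it at all earlier times.

**Lemma 8.** *Let $u$ be a subsolution, $k\in J$ and $\phi\in C^1([0,T]\times\mathbb H)$. Suppose that $\phi$ attains its minimum over $\mathcal K(\bar z)\cap\{u\ge k\}$ at $z=(t,X)$, with $t>0$. Then*

$$\partial_t\phi(z)+\langle\nabla\phi(z),\bar B(z;k,u(z))\rangle\le0.$$

*The same holds for a supersolution, with $\{u\le k\}$ in place of $\{u\ge k\}$.*

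*Proof.* Put $l=u(z)$ and $q(a)=\partial_t\phi(z)+\langle\nabla\phi(z),B(z,a)\rangle$. Let $\bar q(a,c)$ be the mean of $q$ on $[a,c]$, with $\bar q(a,a)=q(a)$. Suppose that $\bar q(k,l)>\eta>0$.

We claim that there are $k'\in[k,l]$ and $\delta>0$ such that

$$\bar q(k',c)\ge\eta\quad\text{for all }c\in[k',l+\delta]\cap J. \tag{4}$$

If $k=l$, this follows from continuity. Otherwise let $k'$ minimize $G(c)=\int_k^c(q-\eta)$ on $[k,l]$. Since $G(l)>0\ge G(k')$, we have $k'<l$ and $G\ge G(k')$ on $[k',l+\delta]\cap J$ for small $\delta$. This proves (4).

Take the trajectory $X_s$ through $z$ given by (1) at level $k'$. It stays in $\mathcal K(\bar z)\cap\{u\ge k\}$. For $s<t$ close to $t$, upper semicontinuity gives $u(s,X_s)\le l+\delta$. By (4) and continuity, $\frac d{ds}\phi(s,X_s)\ge\eta/2$ for almost every such $s$. Hence $\phi(s,X_s)<\phi(z)$, a contradiction. ∎

**Proposition 9.** *Let $\Psi\in C^1(\mathbb H\times\mathbb H)$ be nonnegative, and suppose that*

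$$\langle\nabla_X\Psi,B(t,X,a)\rangle+\langle\nabla_Y\Psi,B(t,Y,a)\rangle\ge-2L\Psi(X,Y)\quad\text{for all }t,X,Y,a. \tag{5}$$

*Let $u$ be a subsolution and $\hat u$ a supersolution with $u(\bar t,\bar X)\ge\hat u(\bar t,\bar Y)$. Then there are $X_0,Y_0$ with*

$$u(0,X_0)\ge\hat u(0,Y_0),\qquad\Psi(X_0,Y_0)\le e^{2L\bar t}\Psi(\bar X,\bar Y).$$

*Proof.* The set

$$\Gamma=\{((t,X),(s,Y))\in\mathcal K(\bar t,\bar X)\times\mathcal K(\bar t,\bar Y):u(t,X)\ge\hat u(s,Y)\}$$

is nonempty and compact. Fix $\eta>0$, and for $j\in\mathbb N$ minimize

$$\Theta=e^{2Lt}\Psi(X,Y)+\eta t+j(t-s)^2$$

over $\Gamma$. The minimum is at most $e^{2L\bar t}\Psi(\bar X,\bar Y)+\eta\bar t$. Hence $t-s\to0$ at the minimizers as $j\to\infty$.

Suppose that $t,s>0$ at a minimizer, and put $l=u(t,X)$ and $k=\hat u(s,Y)$. With $(s,Y)$ fixed, $(t,X)$ minimizes $\Theta$ on $\mathcal K(\bar t,\bar X)\cap\{u\ge k\}$. With $(t,X)$ fixed, $(s,Y)$ minimizes $\Theta$ on $\mathcal K(\bar t,\bar Y)\cap\{\hat u\le l\}$. The two inequalities from Lemma 8 therefore average $B$ over the same interval $[k,l]$. Their sum is

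$$\eta+e^{2Lt}\Big(2L\Psi+\langle\nabla_X\Psi,\bar B(t,X;k,l)\rangle+\langle\nabla_Y\Psi,\bar B(s,Y;k,l)\rangle\Big)\le0.$$

By (5) and uniform continuity of $B$ on compact sets, the left side is at least $\eta-o(1)$ as $j\to\infty$. So for large $j$, either $t=0$ or $s=0$.

Let $j\to\infty$ and then $\eta\to0$, using compactness of $\Gamma$. ∎

The function $\Psi=\|X-Y\|^2$ always satisfies (5).

## 5. Vanishing viscosity, uniformly in the dimension

Let $E$ be an invariant subspace of dimension $D$, with the Euclidean structure induced by $\mathbb H$. Let $A(t,x,a)$ be a continuous vector field on $E$ with continuous first derivatives in $(x,a)$. Assume that $A$ is $L'$-Lipschitz in $x$ and that $\|A\|\le L'(1+\|x\|)$.

In this section a *viscous solution* is a $J$-valued function, continuous on $[0,T]\times E$ and $C^{1,2}$ for $t>0$, that satisfies

$$\partial_tu+\langle A(t,x,u),\nabla u\rangle=\kappa\Delta u,\qquad\kappa>0.$$

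Let $\beta_r=\sqrt{2\kappa}\,W_r$, where $W$ is a standard Brownian motion parallel to $E$. Doob's inequality for the submartingale $\exp(\|W_r\|^2/4T)$ gives

$$\mathbb P\Big(\sup_{r\le T}\|\beta_r\|\ge\delta\Big)\le p_\delta:=2^{D/2}e^{-\delta^2/(8\kappa T)}. \tag{6}$$

The first lemma shows that a large value at one point forces some mass slightly earlier. The second shows that this mass can be traced backwards along curves.

**Lemma 10.** *Let $u$ be a viscous solution, $\|x\|\le R$ and $M=L'(2+R)$. Let $0<\delta\le1$ and $0<h\le t$, with $Mh\le\delta/2$. Put $U=\{y\in E:\|y-x\|\le\delta\}$. Then*

$$u(t,x)\le\sup_Uu(t-h,\cdot)+|J|p_{\delta/2}, \tag{7}$$

*and for every $k\in J$,*

$$u(t,x)-k\le|J|p_{\delta/2}+\Big(|J|\,e^{M^2h/2\kappa}(4\pi\kappa h)^{-D/2}\int_U(u(t-h,y)-k)_+\,dy\Big)^{1/2}. \tag{8}$$

*Proof.* By continuity we may assume $h<t$. Let $\xi_r=x+\beta_r$ and $\tau=h\wedge\inf\{r:\|\beta_r\|\ge\delta\}$. Girsanov's theorem gives a probability $\tilde{\mathbb P}=\Lambda\mathbb P$ under which $\xi$ has drift $-A(t-r,\xi_r,u(t-r,\xi_r))$ up to time $\tau$. This drift is bounded by $M$. Hence

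$$\mathbb E\Lambda^2\le e^{M^2h/2\kappa},\qquad\tilde{\mathbb P}(\tau<h)\le p_{\delta/2}.$$

Itô's formula gives $u(t,x)=\tilde{\mathbb E}\,u(t-\tau,\xi_\tau)$. This proves (7), and also

$$u(t,x)-k\le|J|p_{\delta/2}+\mathbb E\big[\Lambda\,(u(t-h,\xi_h)-k)_+\mathbf 1_{\xi_h\in U}\big].$$

Now apply the Cauchy–Schwarz inequality. Under $\mathbb P$, the density of $\xi_h$ is at most $(4\pi\kappa h)^{-D/2}$, and (8) follows. ∎

Let $u,\hat u$ be viscous solutions with the same $A$ and $\kappa$. The function $\hat u$ may be constant. Put $w=u-\hat u$ and

$$V=\int_0^1A(t,x,\hat u+\theta w)\,d\theta,\qquad\alpha=\int_0^1(\operatorname{div}_xA)(t,x,\hat u+\theta w)\,d\theta.$$

Then $|\alpha|\le L'D$. Since $wV=\int_{\hat u}^uA\,da$, we have

$$\partial_tw+\operatorname{div}(wV)=\kappa\Delta w+\alpha w. \tag{9}$$

A *$\delta$-path* on $[s,t]$ is a continuous curve $\gamma$ in $E$ such that, for all $r\in[s,t]$,

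$$w(r,\gamma_r)>0,\qquad\Big\|\gamma_r-\gamma_t+\int_r^tV(\rho,\gamma_\rho)\,d\rho\Big\|\le\delta.$$

Let $\omega_D\le(2\pi e/D)^{D/2}$ be the volume of the unit ball in $\mathbb R^D$.

**Lemma 11.** *Let $0<s<t$ and $0<\delta\le1$, and let $U\subset E\cap\{\|x\|\le R\}$ be a Borel set. There is a constant $C=C(R,L',T)$ such that all $\delta$-paths on $[s,t]$ with $\gamma_t\in U$ satisfy $\|\gamma\|\le C$, and*

$$\int_Uw_+(t,x)\,dx\le\omega_DC^D\Big(|J|p_\delta+\sup_\gamma w(s,\gamma_s)\Big).$$

*The supremum is over these paths, and is zero if there are none.*

*Proof.* The bound on paths follows from Gronwall's lemma. For $0\le r\le t-s$, solve pathwise

$$\xi_r(x)=x-\int_0^rV(t-\rho,\xi_\rho(x))\,d\rho+\beta_r.$$

The map $\xi_r$ is a $C^1$ diffeomorphism with Jacobian $\mathcal J_r=\exp(-\int_0^r\operatorname{div}V(t-\rho,\xi_\rho)\,d\rho)$. By (9) and Itô's formula,

$$\mathcal M_r(x)=w(t-r,\xi_r(x))\,\mathcal J_r(x)\exp\Big(\int_0^r\alpha(t-\rho,\xi_\rho(x))\,d\rho\Big)$$

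is a local martingale.

Let $\tau=(t-s)\wedge\inf\{r:\|\beta_r\|\ge\delta\}$. This time does not depend on $x$. For $x\in U$ and $r\le\tau$ we have $\|\xi_r(x)\|\le R'=R'(R,L',T)$. So $\mathcal M$ stopped at $\tau$ is bounded.

Let $U'$ be the random set of $x\in U$ such that $w(t-r,\xi_r(x))>0$ for all $r\le\tau$. Stopping $\mathcal M$ at its first zero gives

$$w_+(t,x)=\mathbb E\big[\mathcal M_\tau(x)\mathbf 1_{x\in U'}\big].$$

Integrate over $U$ and change variables by $y=\xi_\tau(x)$:

$$\int_Uw_+(t,x)\,dx\le e^{L'DT}\,\mathbb E\int_{\xi_\tau(U')}w(t-\tau,y)\,dy.$$

The set $\xi_\tau(U')$ has volume at most $\omega_DR'^D$. If $\tau=t-s$, each $x\in U'$ gives a $\delta$-path $r\mapsto\xi_{t-r}(x)$. The remaining event has probability at most $p_\delta$, and $w\le|J|$. ∎

A *viscous sequence* for $\sigma_0$ consists of invariant subspaces $F_n$ of dimension $D_n$, fields $A_n$ with a common constant $L'$, viscosities $\kappa_n$ and viscous solutions $u_n$, such that:

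- $h_n:=\kappa_nD_n\to0$;
- for each $R$, both $A_n-B$ and $u_n(0,\cdot)-\sigma_0$ tend to zero uniformly for $x\in F_n$ with $\|x\|\le R$, and uniformly in $(t,a)$.

Viscous sequences exist when $F_n=E_n$, and when $F_n$ is a fixed invariant subspace. To construct one, compose $B$ and $\sigma_0$ with the projection of $F_n$ onto $F_n\cap\{\|x\|\le n\}$. Extend $B$ constantly in $t$ and $a$, mollify at a sufficiently small scale, and take $\kappa_n=1/(nD_n)$. For smooth bounded data with bounded derivatives, the Cauchy problem has a bounded classical solution [LSU, Theorem V.8.1]. It is $J$-valued by the maximum principle.

**Proposition 12.** *For any viscous sequence, if $x_n\in F_n$ and $(t_n,\mathcal Lx_n)\to(t,m)$, then*

$$\sigma^-(t,m)\le\liminf u_n(t_n,x_n)\le\limsup u_n(t_n,x_n)\le\sigma^+(t,m).$$

*Proof.* Let $\bar u(t,m)$ be the largest limit of $u_n(t_n,x_n)$ along subsequences with $(t_n,\mathcal Lx_n)\to(t,m)$. Put $\bar u(t,m)=\min J$ if there is no such subsequence. A diagonal argument shows that the maximum exists and that $\bar u$ is upper semicontinuous. By symmetry it suffices to prove $\bar u\in\mathcal S(\sigma_0)$.

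Condition (1) is trivial for $k=\min J$. So let $\min J<k\le\bar u(t,m)$, and take a subsequence realizing $\bar u(t,m)$. The norms $\|x_n\|$ are bounded. For each fixed $\delta\in(0,1]$,

$$p_\delta=\big(\sqrt2\,e^{-\delta^2/(8Th_n)}\big)^{D_n}\to0.$$

If $t=0$, use (7) with $h=t_n$, and let $n\to\infty$ and then $\delta\to0$. This gives $\bar u(0,m)\le\sigma_0(m)$.

Let $t>0$. Fix $k'\in(\min J,k)$ and $\delta\in(0,1]$, and take $w=u_n-k'$. We claim that for all large $n$ there is a $\delta$-path on $[h_n,t_n-h_n]$ whose position at time $t_n-h_n$ is within $\delta$ of $x_n$.

If there is none, combine (8), with $h=h_n$, and Lemma 11. We have $M^2h_n/2\kappa_n=M^2D_n/2$ and

$$(4\pi\kappa_nh_n)^{-D_n/2}\,\omega_{D_n}\le\big(e/2h_n^2\big)^{D_n/2}.$$

Hence, with $C'$ independent of $n$,

$$u_n(t_n,x_n)-k'\le|J|p_{\delta/2}+|J|\Big(C'h_n^{-1}e^{-\delta^2/(8Th_n)}\Big)^{D_n/2}.$$

The right side tends to zero whatever the dimensions $D_n\ge1$ are. The left side tends to $\bar u(t,m)-k'>0$. This proves the claim.

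Along a diagonal subsequence we obtain $k_n\uparrow k$, $\delta_n\to0$ and corresponding paths $\gamma^n$. Put $l_n(s)=u_n(s,\gamma^n_s)>k_n$. Let $\nu^n_s$ be the Dirac mass at $(k_n,l_n(s))$, extended arbitrarily to $[0,T]$.

The paths are uniformly bounded and $A_n-B\to0$. By Gronwall's lemma, $\gamma^n$ is uniformly within $o(1)$ of the trajectory of $\nu^n$ that agrees with it at time $t_n-h_n$. Lemma 6, with $\mu^n_s=\mathcal L\gamma^n_s$, now gives (1) for $\bar u$. ∎

## 6. Proofs of Theorems 1 and 2

For small $|\lambda|$, let $\sigma^\pm_\lambda$ be the functions of Section 3 for the datum $\sigma_0+\lambda$. They are nondecreasing in $\lambda$ by definition.

**Theorem 1(a).** Apply Proposition 12 with $F_n=E_n$. Every $m$ is a limit of $n$-point empirical measures, so $\sigma^-\le\sigma^+$ on $Q$. In particular $\sigma^\pm(0,\cdot)=\sigma_0$.

Proposition 9 with $\Psi=\|X-Y\|^2$ gives $\sigma^+<\sigma^-_\lambda\le\sigma^+_\lambda$ for $\lambda>0$. Lemma 7(ii) gives $\inf_{\lambda>0}\sigma^+_\lambda\le\sigma^+$. Together with the symmetric statements, this yields

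$$\sigma^+=\inf_{\lambda>0}\sigma^-_\lambda=\inf_{\lambda>0}\sigma^+_\lambda,\qquad\sigma^-=\sup_{\lambda<0}\sigma^+_\lambda=\sup_{\lambda<0}\sigma^-_\lambda. \tag{10}$$

By (10) and Lemma 7(i), $(\sigma^-)^*\in\mathcal S(\sigma_0)$. So $\sigma^-$ is an entropy solution, and by symmetry so is $\sigma^+$. Every entropy solution $u$ satisfies $\sigma^-\le u_*\le u^*\le\sigma^+$ by extremality.

**Theorem 1(b).** Fix an invariant subspace $E$ of dimension $D$, a time $t>0$, a ball $U\subset E$ and a small $\lambda>0$. Take viscous sequences $u_n$ and $\hat u_n$ on $E$, with the same $A_n$ and $\kappa_n$, for the data $\sigma_0+\lambda$ and $\sigma_0-\lambda$. By Proposition 12 and (10),

$$\liminf(u_n-\hat u_n)\ge\sigma^-_\lambda-\sigma^+_{-\lambda}\ge\sigma^+-\sigma^-\quad\text{on }[0,T]\times E.$$

Apply Lemma 11 with $\delta=1$, and let $s\to0$ and then $n\to\infty$. Fatou's lemma gives

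$$\int_U(\sigma^+-\sigma^-)(t,x)\,dx\le2\lambda\,\omega_DC^D.$$

Since $C$ does not depend on $\lambda$, the slice $S_t$ is null in $E$.

Every nonempty open subset of $\mathcal P$ lifts to a set that meets some $E_N$ in a nonempty open set. So the closed sets $\{m:(\sigma^+-\sigma^-)(t,m)\ge1/j\}$ have empty interior, and $S_t$ is meagre. Agreement and continuity outside $S$ follow from (a).

Since $Q\setminus S$ is dense, $(\sigma^+)_*\le(\sigma^-)^*$. Any function $u$ between $\sigma^-$ and $\sigma^+$ therefore satisfies

$$\sigma^-\le u_*\le(\sigma^+)_*\le(\sigma^-)^*\le u^*\le\sigma^+.$$

Taking envelopes gives $(u_*)^*=(\sigma^-)^*$ and $(u^*)_*=(\sigma^+)_*$. So the only possible normalized solution is $\sigma=(\sigma^-)^*$. This function is normalized and belongs to $\mathcal S(\sigma_0)$. Its lower envelope is $(\sigma^+)_*$, a supersolution with initial value $\sigma_0$. Hence it is an entropy solution.

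**Theorem 1(c).** Take the mollified viscous sequence on $E$. By Proposition 12 and (b), $u_n\to\sigma$ almost everywhere. Equation (9) for $w=u_n-k$ and Kato's inequality give

$$\partial_t|w|+\operatorname{div}(|w|V)\le\kappa_n\Delta|w|+\operatorname{sgn}(w)\int_k^{u_n}\operatorname{div}_xA_n\,da.$$

Here $A_n\to B$ locally uniformly, and $\operatorname{div}_xA_n\to\operatorname{div}_xB$ boundedly in $L^1_{\rm loc}(dt\,dx\,da)$. So we may pass to the limit.

**Theorem 1(d).** For the first assertion, apply Proposition 9 to $\sigma^+$ and $\sigma'_*$, with $\Psi=\|X-Y\|^2$ and an optimal coupling of $m,m'$. The second assertion follows from Lemma 7(ii) and its analogue for supersolutions. ∎

**Theorem 2.** On $E_N$ the norm is $\|\mathbf x\|^2=\frac1N\sum|x_i|^2$. So (2) is the viscous equation with $A=B$, $\kappa=\varepsilon/N$ and $D=Nd$. Thus $\kappa D=\varepsilon d$ does not depend on $N$, and Proposition 12 applies. ∎

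## 7. Proof of Theorem 3

Put $Z(t,m,a)=a-\Sigma(t,m,a)$. This function is continuous, negative at $a=\min J$ and positive at $a=\max J$. So equilibria exist, and they form a closed subset of $Q\times I$. Also, $Z(\cdot,\cdot,a)$ is constant along the flow $\Phi^a$.

**(a)** Suppose that the equilibrium $e(t,m)$ is always unique. It has a closed graph and values in $I$, so it is continuous. For $k\in J$ we have

$$\{e\ge k\}=\{Z(\cdot,\cdot,k)\le0\},\qquad\{e\le k\}=\{Z(\cdot,\cdot,k)\ge0\}.$$

Both sets are invariant under $\Phi^k$. Using the Dirac mass at $(k,k)$ as the control, we see that $e$ is a subsolution and a supersolution. It is normalized because it is continuous. Hence $e=\sigma$.

Conversely, suppose that $\sigma$ is continuous. We first show that

$$\sigma(t,X)\ge k\quad\Longrightarrow\quad\Sigma(t,X,k)\ge k. \tag{11}$$

Let $\xi_s=\Phi^k_{s,t}X$ and $\phi(s,Y)=e^{2Ls}\|Y-\xi_s\|^2+\eta s$, where $\eta>0$. Then

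$$\partial_s\phi+\langle\nabla\phi,B(s,Y,k)\rangle\ge\eta.$$

Let $(s,Y)$ minimize $\phi$ on $\mathcal K(t,X)\cap\{\sigma\ge k\}$, and suppose that $s>0$. If $\sigma(s,Y)=k$, this contradicts Lemma 8. If $\sigma(s,Y)>k$, the backward $\Phi^k$-trajectory from $(s,Y)$ stays in the set for a short time and decreases $\phi$, again a contradiction. So $s=0$, $\sigma_0(Y)\ge k$ and $\|Y-\xi_0\|^2\le\eta t$. Letting $\eta\to0$ proves (11).

Now suppose that $a<\sigma(t,m)$ is an equilibrium. Put $m_0=\Phi^a_{0,t}m$, so that $\sigma_0(m_0)=a$. For $k>a$ close to $a$, continuity gives $\sigma(t,\Phi^k_{t,0}m_0)\ge k$. Then (11) gives $\sigma_0(m_0)\ge k$, a contradiction. By symmetry, no equilibrium exceeds $\sigma(t,m)$. So $\sigma(t,m)$ is the only equilibrium.

**(b)** The zero set of $Z$ is the image of $[0,T]\times\mathbb H$ under the continuous map

$$(t,X_0)\mapsto\big(t,\ \Phi^{\sigma_0(X_0)}_{t,0}X_0,\ \sigma_0(X_0)\big). \tag{12}$$

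Hence it is connected. On this set $\partial_aZ$ never vanishes, and it equals $1$ at $t=0$. So $\partial_aZ>0$ at every zero, and $Z(t,m,\cdot)$ has only one zero.

By (a), this zero is $\sigma$ and is continuous. Implicit differentiation of $Z(t,X,\sigma(t,X))=0$ shows that $\sigma$ is $C^1$. For $a=\sigma(t,X)$, uniqueness gives $\sigma(s,\Phi^a_{s,t}X)=a$ for all $s$. Differentiating at $s=t$ gives (TE).

**(c)** Let $u$ be a classical solution. The field $B(s,X,u(s,X))$ is locally Lipschitz in $X$ and has linear growth. So it has a global flow, along which $u$ is constant. Therefore

$$u\big(t,\Phi^{\sigma_0(X_0)}_{t,0}X_0\big)=\sigma_0(X_0).$$

By (12), every equilibrium at $(t,X)$ equals $u(t,X)$. By (a), $u=\sigma$.

Suppose that $\partial_aZ=0$ at a zero $(t,X,a)$ of $Z$. Differentiating $Z(t,X,\sigma(t,X))=0$ shows that $\nabla_XZ=0$ there too. Put $X_0=\Phi^a_{0,t}X$. The curve $k\mapsto\Phi^k_{t,0}X_0$ is Lipschitz by Gronwall's lemma. Hence, as $k\to a$ in $I$,

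$$k-a=Z(t,\Phi^k_{t,0}X_0,k)=o(|k-a|).$$

This is impossible, so (3) holds.

Finally, suppose that $\sigma^+(\bar z)>\sigma(\bar z)$ for some $\bar z$. Choose $C>\max_{\mathcal K(\bar z)}L(1+\|X\|)\|\nabla\sigma\|$. The function $e^{-Ct}(\sigma^+-\sigma)$ has a maximum $\theta>0$ on $\mathcal K(\bar z)$, attained at a point $z$ with positive time.

Put $l=\sigma^+(z)$. Then $\sigma+\theta e^{Ct}$ attains its minimum over $\mathcal K(\bar z)\cap\{\sigma^+\ge l\}$ at $z$. Lemma 8 and (TE) give

$$C(l-\sigma(z))\le\langle\nabla\sigma(z),B(z,\sigma(z))-B(z,l)\rangle<C(l-\sigma(z)),$$

a contradiction. So $\sigma^+=\sigma$, and by symmetry $\sigma^-=\sigma$. ∎

## 8. Proof of Theorem 4

**Step 1: the functions $\sigma^\pm(t,\cdot)$ are nonincreasing.** Let $\Psi=\|(Y-X)_+\|^2$. It is $C^1$, being a squared distance to a closed convex set. On the event $\{Y^i>X^i\}$, the hypotheses give $B^i(t,Y,a)\ge B^i(t,X\vee Y,a)$. Since $X\vee Y-X=(Y-X)_+$,

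$$\langle(Y-X)_+,B(t,Y,a)-B(t,X,a)\rangle\ge\langle(Y-X)_+,B(t,X\vee Y,a)-B(t,X,a)\rangle\ge-L\Psi.$$

So (5) holds.

Let $Y\le X$ and $\lambda<\lambda'$. If $\sigma^+_\lambda(t,X)\ge\sigma^-_{\lambda'}(t,Y)$, Proposition 9 gives $Y_0\le X_0$ with $\sigma_0(X_0)>\sigma_0(Y_0)$. This is impossible, so $\sigma^+_\lambda(t,X)<\sigma^-_{\lambda'}(t,Y)$. The claim now follows from (10).

For $x,y\in E_N$, write $y\ll x$ if all $Nd$ coordinates are strictly ordered. The points strictly between $y$ and $x$ form a nonempty open subset of $E_N$. By Theorem 1(b), one of them lies outside $S_t$. Therefore

$$y\ll x\quad\Longrightarrow\quad\sigma^+(t,x)\le\sigma^-(t,y). \tag{13}$$

**Step 2: empirical measures.** Let $x\in E_N$ and $l=\sigma^+(t,x)$. Let $\gamma$ be a trajectory from $(t,x)$ given by (1) for $\sigma^+$ at level $l$.

For $\theta>0$ put $y=x-\theta(1,\dots,1)$ and $l_\theta=\sigma^-(t,y)$. Let $\gamma'$ be a trajectory from $(t,y)$ given by the supersolution property of $\sigma^-$ at level $l_\theta$. Both curves stay in $E_N$.

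At any time $s\le t$ with $\gamma'_s\ll\gamma_s$, (13) gives

$$l\le a_s:=\sigma^+(s,\gamma_s)\le\sigma^-(s,\gamma'_s)\le l_\theta. \tag{14}$$

At almost every such time, $\dot\gamma_s$ is an average of $B(s,\gamma_s,a)$ over values $a\le a_s$. Likewise $\dot\gamma'_s$ is an average of $B(s,\gamma'_s,a)$ over values $a\ge a_s$. Hence

$$\dot\gamma_s-\dot\gamma'_s\le B(s,\gamma_s,a_s)-B(s,\gamma'_s,a_s).$$

By monotonicity in $m$ and in the other coordinates, each coordinate $\zeta$ of $\gamma-\gamma'$ satisfies $\dot\zeta\le L\zeta$. Going backwards from $t$, we get $\zeta_s\ge\theta e^{-L(t-s)}$ as long as the strict order holds. So the strict order, and with it (14), holds on all of $[0,t]$.

Since $l_\theta\le\sigma^+(t,y)$, upper semicontinuity gives $\limsup_{\theta\to0}l_\theta\le l$. The curve $\gamma$ does not depend on $\theta$, so $\sigma^+(s,\gamma_s)=l$ for all $s\le t$. By (1), its control is the Dirac mass at $(l,l)$. Thus $\gamma_0=\Phi^l_{0,t}x$ and $\sigma_0(\gamma_0)=l$. That is, $l$ is an equilibrium.

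**Step 3: general measures.** Let $m_N\to m$ be empirical measures, and let $\lambda>0$ be small. Let $a_\lambda$ be a limit point of $\sigma^+_\lambda(t,m_N)$. Step 2 for the datum $\sigma_0+\lambda$, together with continuity of $\Sigma$, gives

$$a_\lambda=\Sigma(t,m,a_\lambda)+\lambda.$$

By semicontinuity,

$$\sigma^-_\lambda(t,m)\le a_\lambda\le\sigma^+_\lambda(t,m).$$

By (10), $a_\lambda\to\sigma^+(t,m)$ as $\lambda\to0$. So $\sigma^+(t,m)$ is an equilibrium.

The change $(x,a)\mapsto(-x,-a)$ preserves the hypotheses and gives the result for $\sigma^-$. Finally, $\sigma=(\sigma^-)^*$ is an equilibrium because the set of equilibria is closed in $Q\times I$. ∎
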